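# The exact range of Koszul duality in quasi-abelian categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savage extended the Beilinson–Ginzburg–Soergel equivalence $D^\downarrow(A)\simeq D^\uparrow(A^!)$ to dualisable Koszul monoids in quasi-abelian categories, under a "pre-Koszul" hypothesis. We remove that hypothesis and the assumptions on limits and flat projectives. We also remove dualisability by using contramodules, and show that it is exactly the condition under which $A^!$-modules suffice. We then determine all regions of the bigrading plane on which the duality holds between ordinary derived categories. On any other region, no equivalence extending it exists. This classification appears to be new even for Koszul algebras over a field.

## 1. Introduction

### 1.1. Setting

Let $\mathcal E$ be a closed symmetric monoidal quasi-abelian category, $A=(A_n)_{n\ge0}$ a graded monoid in $\mathcal E$, and $R=A_0$. Modules are left modules, $\otimes$ means $\otimes_R$, and *acyclic* means strictly exact. We write $\mathbf{CBorn}$ and $\mathbf{IndBan}$ for complete bornological and Ind-Banach spaces over $\mathbb C$.

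For an $R$-bimodule $B$, let $H_B=\underline{\mathrm{Hom}}_R(B,-)$ be the right adjoint of $B\otimes-$, and put $B^*=H_BR$. Call $B$ *dualisable* if the canonical map
$$\theta:B^*\otimes X\to H_BX$$
is invertible for all $X$. Left dualisable bimodules in Savage's sense have this property [Sa, Prop. 7.6].

We make two hypotheses on $A$.

* **(L)** $R$ has a strict resolution $\cdots\to P^1\to P^0\to R$ by projective graded $A$-modules such that each $A\otimes P^n_n\to P^n$ is a strict epimorphism.
* **(P)** Each $H_{A_n}$ preserves strict epimorphisms.

Condition (L) is Savage's definition of a Koszul monoid with "pre-Koszul" deleted. Condition (P) is automatic if the $A_n$ are dualisable, since $H_{A_n}$ is then a left adjoint. In $\mathbf{Ab}$, $\mathbf{CBorn}$ and $\mathbf{IndBan}$ it says that the $A_n$ are projective over $R$.

We show in §3 that $P^n\cong A\otimes C_n$ for a graded $R$-coring $C$. Its dual $A^!=(C_n^*)_n$ is a graded monoid. A *contramodule* is a graded $R$-module $N$ with unital associative maps $H_{C_l}N_j\to N_{j+l}$. Through $\theta$, every contramodule is an $A^!$-module.

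We place the terms of a complex $M$ of graded $A$-modules, and of a complex $N$ on the dual side, in the plane $\mathbb Z^2$:
$$M^i_j\ \text{ at }\ (u,v)=(-i-j,\ i),\qquad N^i_j\ \text{ at }\ (u,v)=(-i,\ i+j).\tag{1.1}$$
A *region* is a nonempty set $U\subset\mathbb Z^2$ with $U+\mathbb N^2\subset U$. A *row* is a set $\mathbb Z\times\{v\}$, and a *column* is a set $\{u\}\times\mathbb Z$.

**Definition.** A region $U$ is *admissible* if

* $U$ contains no row, or $A_n=0$ for $n\gg0$; and
* $U$ contains no column, or $C_n=0$ for $n\gg0$.

A *support system* $\Phi$ is a nonempty set of admissible regions closed under translations and finite unions. For example, all admissible regions form one. We write $D_\Phi$ for the homotopy category of complexes whose nonzero terms lie in a member of $\Phi$, modulo acyclic complexes. The system generated by the quadrant $\mathbb N^2$ gives exactly $D^\downarrow(A)$ and $D^\uparrow(A^!)$.

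### 1.2. Previous results

Beilinson, Ginzburg and Soergel [BGS, Thm. 2.12.1] proved the duality on quadrants for left finite Koszul rings with semisimple $R$. It was extended to graded categories in [MOS].

Savage [Sa, Thm. 9.1] proved it on quadrants in the quasi-abelian setting. She assumes that $\mathcal E$ is bicomplete with enough flat projectives, that $A$ is dualisable and satisfies (L), and that both $A$ and $A^!$ are pre-Koszul. The last condition requires $R$ to be self-injective, the graded pieces to be projective, and a form of Nakayama's lemma to hold.

Larger regions are known in algebraic settings. The half-plane $u+v\ge0$ corresponds to bounding the internal grading on one side. It is treated by Positselski [P1, App. A] over a field and by Mirković–Riche [MR] for symmetric algebras over schemes; see also [Hi]. Bouhada, Huang, Lin and Liu [BHL, BHLL] obtain a two-parameter family of equivalences for quiver algebras, with supports given by linear inequalities. Bounded derived categories of finite-dimensional Koszul algebras are treated in [Bo].

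One can also describe the whole derived category of $A$ by changing the weak equivalences on the dual side [Fl, P1]. Positselski [P2] does this over any base ring when the $A_n$ are finitely generated projective. For operadic algebras, Kelly [Ke] develops Koszul duality in exact categories, and Heuts [He] describes its maximal domain in $\infty$-categories by completeness conditions.

### 1.3. New results

**Theorem A.** *Assume (L) and (P), and let $\Phi$ be any support system.*

1. *There is a triangle equivalence $F:D_\Phi(A)\to D_\Phi(C\text{-contra})$.*
2. *If $A_1$ is dualisable, then so are all $A_n$ and $C_n$, the monoid $A^!$ is the quadratic dual of $A$, and $F$ gives an equivalence $D_\Phi(A)\simeq D_\Phi(A^!)$.*
3. *Conversely, if $\mathcal E$ has enough projectives and the functor $D_\Phi(A)\to D_\Phi(A^!)$ induced by $F$ is an equivalence, then $A_1$ is dualisable.*
4. *If $\mathcal E$ has exact countable products, the unbounded derived category $D(A)$ of all graded modules is equivalent to the reduced contraderived category of $C$, defined in §§2.4 and 3.3.*

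Savage's theorem is a special case of (2). Part (4) also applies in her setting, because enough projectives makes products exact.

Now suppose that $A_1$ is dualisable. Let $D^U(A)\subset D(A)$ and $D^U(A^!)\subset D(A^!)$ be the full subcategories of complexes whose *cohomology*, taken in the left heart, vanishes outside $U$. Write $Y(x)$ for a graded module $Y$, viewed as a one-term complex and shifted so that $Y_0$ sits at $x\in\mathbb Z^2$. Let $A^\vee$ be the $A$-module with $A_m^*$ in degree $-m$. The classical duality satisfies
$$R(x)\mapsto A^!(x),\qquad A^\vee(x)\mapsto R(x).\tag{1.2}$$

**Theorem B.** *Let $\mathcal E$ be $\mathbf{Ab}$, $\mathbf{CBorn}$ or $\mathbf{IndBan}$. Assume that $A$ satisfies (L) and that all $A_n$ are dualisable. For a region $U$, the following are equivalent.*

1. *$U$ is admissible.*
2. *The Koszul functors $F^\Pi$ and $G^\oplus$ of §4 restrict to inverse equivalences $D^U(A)\simeq D^U(A^!)$.*
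3. *There is some equivalence, between full subcategories of $D(A)$ and $D(A^!)$ containing $D^U(A)$ and $D^U(A^!)$, that satisfies (1.2) up to isomorphism for all $x\in U$.*

Theorem B covers every left finite Koszul ring of [BGS]. It gives the duality on $\{v\ge f(u)\}$ for every non-increasing $f:\mathbb Z\to\mathbb R$ with $f(u)\to\infty$ as $u\to-\infty$. For instance, on $\{u+2v\ge0\}$ and $\{v\ge-u^3\}$ both the cohomological and the internal degree are unbounded in both directions. Taking $U=\mathbb Z^2$ shows that the duality extends to $D(A)\simeq D(A^!)$ if and only if both $A$ and $A^!$ have finitely many nonzero components.

We derive Theorem A from a duality on arbitrary idempotent complete exact categories (§2), which also applies to nuclear Fréchet algebras (Corollary 5.3). Removing the pre-Koszul hypothesis matters for the analytic applications: no monoid in $\mathbf{CBorn}$ or $\mathbf{IndBan}$ whose degree-zero part is a nonzero Banach algebra satisfies it (Proposition 5.1).

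**Sources of the methods.** The functors are the usual twisted tensor products. A symmetric bigrading like (1.1) appears in [Fl], and Koszul pairs over a semisimple ring are studied in [JLS]. A local acyclic assembly lemma like Lemma 4.1 is used in [BHLL]. The quotient category and the method of §2.4 are Positselski's [P1, P2]; only the generality is new there.

## 2. Koszul pairs on an exact category

Let $\mathcal M$ be an idempotent complete exact category. We use two standard facts (see [Bü, §10]). Acyclic complexes form a thick subcategory of the homotopy category, closed under isomorphisms. They also satisfy two-out-of-three in termwise short exact sequences.

**Lemma 2.1.** *Let $T=\bigoplus_{p\in\mathbb Z}T^p$ be a complex with differential $d_0+d_1$, where $d_0$ preserves $p$ and $d_1$ lowers it by one. If the sum is finite in each degree and each $(T^p,d_0)$ is acyclic, then $T$ is acyclic.*

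*Proof.* Each subquotient $\bigoplus_{a\le p\le b}T^p$ is a finite extension of acyclic complexes, hence acyclic. In any three consecutive degrees, $T$ agrees with one of these subquotients. Acyclicity is a condition on pairs of consecutive differentials. ∎

### 2.1. Pairs, modules and comodules

A *pair* on $\mathcal M$ consists of exact endofunctors $\mathsf A_n,\mathsf C_n$ for $n\ge0$, with $\mathsf A_0=\mathsf C_0=\mathrm{Id}$ and $\mathsf A_1=\mathsf C_1$, and natural transformations
$$\mu:\mathsf A_m\mathsf A_n\to\mathsf A_{m+n},\qquad\Delta:\mathsf C_{m+n}\to\mathsf C_m\mathsf C_n.$$
We require that $\mu$ be associative, that $\Delta$ be coassociative, that both be identities when $mn=0$, and that $\mathsf C_2\to\mathsf C_1\mathsf C_1=\mathsf A_1\mathsf A_1\to\mathsf A_2$ be zero.

For $X\in\mathcal M$ and $n\ge1$ there are two Koszul complexes:
$$K_n(X):\quad 0\to\mathsf C_nX\to\mathsf A_1\mathsf C_{n-1}X\to\cdots\to\mathsf A_nX\to0,$$
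$$K'_n(X):\quad 0\to\mathsf C_nX\to\mathsf C_{n-1}\mathsf A_1X\to\cdots\to\mathsf A_nX\to0.$$
Each differential splits off a factor $\mathsf C_1$ by $\Delta$ and multiplies it into the adjacent $\mathsf A_m$ by $\mu$.

A *module* is a family $(M_w)_{w\in\mathbb Z}$ with unital associative maps $\alpha_m:\mathsf A_mM_w\to M_{w+m}$. A *comodule* is a family $(N_w)$ with counital coassociative maps $\delta_l:N_w\to\mathsf C_lN_{w-l}$. We call $w$ the *weight*. A module or comodule is *trivial* if its structure maps of positive index vanish. Exactness and acyclicity are tested in $\mathcal M$, weight by weight.

For complexes of modules and of comodules respectively, put
$$M_{u,v}=M^{-v}_{u+v},\qquad N_{u,v}=N^u_{u+v}.$$
In both cases $w=u+v$, and the differential $\partial$ has bidegree $(1,-1)$. Define admissible regions, support systems and $D_\Phi$ as in §1.1, using $\mathsf A$ and $\mathsf C$. Fix a support system $\Phi$.

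### 2.2. The functors

Define complexes of cofree comodules and of free modules by
$$(FM)_{u,v}=\bigoplus_{l\ge0}\mathsf C_lM_{u,v-l},\qquad\partial_F=(-1)^w(\partial+t),$$
$$(GN)_{u,v}=\bigoplus_{m\ge0}\mathsf A_mN_{u-m,v},\qquad\partial_G=(-1)^w\partial+s.$$
Here $w$ is the weight of the factor $M$ or $N$ in the source, and
$$t:\mathsf C_lM\xrightarrow{\Delta}\mathsf C_{l-1}\mathsf A_1M\xrightarrow{\alpha_1}\mathsf C_{l-1}M,\qquad s:\mathsf A_mN\xrightarrow{\delta_1}\mathsf A_m\mathsf A_1N\xrightarrow{\mu}\mathsf A_{m+1}N,$$
with $t=0$ for $l=0$.

These sums are finite. Indeed, a region containing $(u,v-l)$ for infinitely many $l\ge0$ contains a column, and similarly for rows. Both functors preserve the property of being supported in a given region.

The maps $s$ and $t$ square to zero because $\mu\Delta=0$ on $\mathsf C_2$. They commute with $\partial$ and change $w$ by one. Hence $\partial_F^2=0=\partial_G^2$. Coassociativity makes $\partial_F$ colinear, and associativity makes $\partial_G$ linear.

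Both functors preserve termwise split exact sequences. If $h$ is a null-homotopy of $f$, then $(-1)^wh$, applied on each summand, is a null-homotopy of $Ff$ or $Gf$. So $F$ and $G$ induce triangle functors on homotopy categories.

Ignoring differentials, module maps $GN\to M$ and comodule maps $N\to FM$ both correspond to families $f:N_{u,v}\to M_{u,v}$. In both cases the chain map condition is
$$\partial f=(-1)^wf\partial+\alpha_1\circ\mathsf A_1f\circ\delta_1.$$
Thus $G$ is left adjoint to $F$.

The two composites are as follows. The last two columns give the effect on the indices $(m,l)$.

| Complex | Differential | $s$ | $t$ |
|---|---|---|---|
| $GFM=\bigoplus\mathsf A_m\mathsf C_lM$ | $(-1)^l(\partial+t)+s$ | $(m+1,l-1)$ | $(m,l-1)$ |
| $FGN=\bigoplus\mathsf C_l\mathsf A_mN$ | $(-1)^m\partial+(-1)^{w+m}(s+t)$ | $(m+1,l)$ | $(m+1,l-1)$ |

The counit $\varepsilon:GFM\to M$ equals $\alpha_m$ on the summand $(m,0)$ and vanishes elsewhere. The unit $\eta:N\to FGN$ has component $\delta_l$ in the summand $(0,l)$ and no other components. That these are chain maps amounts to the componentwise identities
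$$\alpha_m\circ\mathsf A_m\alpha_1=\alpha_{m+1}\circ\mu,\qquad\mathsf C_l\delta_1\circ\delta_l=\Delta\circ\delta_{l+1}.\tag{2.1}$$

Let $T_n(M)$ and $T'_n(N)$ be the subquotient complexes of $GFM$ and $FGN$ with $m+l=n$. On $T_n$, the map $s$ is the differential of $K_n$. On $T'_n$, the map $t$ is that of $K'_n$. Apply Lemma 2.1 with $p$ the $v$-coordinate of the factor $M$ or $N$, and $d_1=\pm\partial$. With no condition on supports, this gives
$$\begin{aligned}K_n(X)\text{ acyclic for all }X&\ \Longrightarrow\ T_n(M)\text{ acyclic},\\ K'_n(X)\text{ acyclic for all }X&\ \Longrightarrow\ T'_n(N)\text{ acyclic}.\end{aligned}\tag{2.2}$$

### 2.3. The duality

**Theorem 2.2.** *The functors $G$ and $F$ descend to an adjunction between $D_\Phi(\mathsf C\text{-comod})$ and $D_\Phi(\mathsf A\text{-mod})$. The following are equivalent.*

1. *$K_n(X)$ is acyclic for all $n\ge1$ and all $X$.*
2. *$K'_n(X)$ is acyclic for all $n\ge1$ and all $X$.*
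3. *$F$ and $G$ are inverse equivalences.*

We call such a pair *Koszul*.

*Proof.* Lemma 2.1, with $p=l$ or $p=-m$, shows that $F$ and $G$ preserve acyclicity. So the functors, unit and counit descend.

*Condition (1) holds if and only if $\varepsilon$ is always a quasi-isomorphism.* As a complex in $\mathcal M$, $GFM$ contains $T_0(M)=M$, and $\varepsilon$ is the identity on it. Under (1), the quotient is acyclic by (2.2) and Lemma 2.1 with $p=n$. Conversely, if $M=X$ is a trivial module at the origin, the weight $n$ part of $GFX$ is $K_n(X)$.

*Condition (2) holds if and only if $\eta$ is always a quasi-isomorphism.* The projection $FGN\to T'_0(N)=N$ is a chain map in $\mathcal M$ and is left inverse to $\eta$. Under (2), its kernel is acyclic by (2.2) and Lemma 2.1 with $p=-n$. Conversely, for a trivial comodule $X$ at the origin, the weight $n$ part of $FGX$ is $K'_n(X)$ up to signs.

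It remains to prove that (1) and (2) are equivalent. We first show that $G$ reflects acyclicity on complexes whose weights are bounded below. Suppose that $GN$ is acyclic and that $N_{w'}$ is acyclic for all $w'<w$. The kernel of $(GN)_w\to N_w$ is a finite extension of the acyclic complexes $\mathsf A_mN_{w-m}$ with $m\ge1$. So $N_w$ is acyclic, and the claim follows by induction. The same argument applies to $F$, using the inclusion $M_w\to(FM)_w$.

Assume (1), and let $X$ be a trivial comodule at the origin. Since $\varepsilon_{GX}\circ G\eta_X=\mathrm{id}$, the map $G\eta_X$ is a quasi-isomorphism. The cone of $\eta_X$ has weights $\ge0$, so it is acyclic. This is (2). Symmetrically, (2) and the identity $F\varepsilon_X\circ\eta_{FX}=\mathrm{id}$ give (1). ∎

### 2.4. Arbitrary complexes

Suppose now that $\mathcal M$ has exact countable coproducts, preserved by all $\mathsf A_n$ and $\mathsf C_n$. In this subsection, a comodule is a coalgebra over the comonad $(\mathsf CY)_w=\bigoplus_l\mathsf C_lY_{w-l}$. It is trivial if its coaction is the inclusion of the summand $l=0$. On admissible supports these notions agree with the earlier ones. Everything in §2.2 now applies to all complexes.

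Call a class of complexes of comodules *closed* if it contains $0$ and is stable under homotopy equivalence, countable coproducts, and two-out-of-three in termwise short exact sequences. Such a class is stable under shifts and cones.

It is also stable under *split unions*. By this we mean complexes $T$ that decompose in $\mathcal M$ as $\bigoplus_{p\ge0}T^p$, where the $T^{\le p}$ are subcomplexes of comodules whose successive quotients lie in the class. Stability follows from the telescope sequence
$$0\to\bigoplus_pT^{\le p}\to\bigoplus_pT^{\le p}\to T\to0,$$
which is termwise split in $\mathcal M$. For the same reason, a split union of acyclic complexes in $\mathcal M$ is acyclic.

Let $\mathcal N$ be the smallest closed class containing the acyclic complexes of trivial comodules. The *reduced coderived category* is the homotopy category of comodules modulo $\mathcal N$.

**Theorem 2.3.** *For a Koszul pair, $F$ and $G$ are inverse equivalences between the unbounded derived category $D(\mathsf A\text{-mod})$ and the reduced coderived category.*

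*Proof.* The complexes $N$ with $GN$ acyclic form a closed class. It contains the generators of $\mathcal N$, since $s=0$ for them. If $M$ is acyclic, then $FM$ is a split union with acyclic trivial quotients $\mathsf C_lM$, so $FM\in\mathcal N$. Thus both functors descend.

The counit is a quasi-isomorphism, because $GFM/T_0(M)$ is a split union with acyclic quotients $T_n(M)$.

Let $\mathcal S$ be the class of $N$ with $\operatorname{cone}(\eta_N)\in\mathcal N$. It is closed, because $FG$ is exact and preserves coproducts and homotopies. We show in three steps that it contains every complex.

First let $N$ be a complex of trivial comodules. Then $s=0$ on $FGN$, and the parts with $m+l\le p$ are subcomplexes of comodules. The first of them is $\eta(N)$. The later quotients are the acyclic trivial complexes $T'_p(N)$. Hence $N\in\mathcal S$.

Next let $N$ be termwise cofree, say $N=\mathsf CY$. A colinear map of cofree comodules has the form $\mathsf C\varphi\circ\Delta$, so it preserves the filtration by $\bigoplus_{l\le p}\mathsf C_lY$. Thus $N$ is a split union with trivial quotients, and $N\in\mathcal S$.

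Finally let $N$ be arbitrary. The coaction $N\to\mathsf CN$ is split in $\mathcal M$ by the counit. Iterating from $N^{(0)}=N$ gives short exact sequences $N^{(p)}\to\mathsf CN^{(p)}\to N^{(p+1)}$ that are split in $\mathcal M$. Let $T$ be the direct sum totalisation of $\mathsf CN^{(0)}\to\mathsf CN^{(1)}\to\cdots$. It is termwise cofree, so $T\in\mathcal S$. The cone of $N\to T$ is the split union of the totalisations of
$$N\to\mathsf CN^{(0)}\to\cdots\to\mathsf CN^{(p-1)}\to N^{(p)}.$$
The successive quotients are shifted cones of $\mathrm{id}_{N^{(p)}}$, hence contractible. So this cone lies in $\mathcal S$, and therefore $N$ does. ∎

## 3. Proof of Theorem A

The category $R\text{-Mod}$ is quasi-abelian, with kernels and cokernels computed in $\mathcal E$ [Sch, Prop. 1.5.1]. By adjunction, $H_{B\otimes B'}=H_{B'}H_B$. Also, $B\otimes P$ is projective whenever $H_B$ is exact and $P$ is projective.

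### 3.1. The Koszul complex

Put $C_n=P^n_n$. The strict epimorphism $\pi:A\otimes C_n\to P^n$ has a graded section $\sigma$. The endomorphism $\sigma\pi$ is the identity in degree $n$, and hence everywhere by $A$-linearity. So $P^n\cong A\otimes C_n$. Maps from $P^n$ to an $R$-module $X$ placed in degree $n$ are the same as maps $C_n\to X$. Hence $C_n$ is projective over $R$.

In degree $0$ the resolution gives $C_0\cong R$. In degree $n\ge1$ it gives an acyclic complex
$$\mathcal K_n:\quad0\to C_n\xrightarrow{\iota_n}A_1\otimes C_{n-1}\to A_2\otimes C_{n-2}\to\cdots\to A_n\to0.$$
By $A$-linearity its differentials are $(\mu\otimes1)(1\otimes\iota_l)$. We identify $C_1$ with $A_1$ through $\iota_1$. Inductively, $C_n$ is the kernel of a bimodule map. So $C_n$ is a bimodule and $\mathcal K_n$ is a complex of bimodules.

By (P), all terms of $\mathcal K_n$ are projective left modules. Thus $\mathcal K_n$ is contractible as a complex of left modules. In particular $C_n$ is a left-module retract of $A_1\otimes C_{n-1}$. As a functor to $\mathcal E$, $H_{C_n}$ is then a retract of $H_{C_{n-1}}H_{A_1}$, so it is exact by induction. It follows that every tensor product of bimodules $A_m$ and $C_l$ is a projective left module.

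Contractibility of $\mathcal K_n$ also gives, for every $R$-module $X$:
$$H_{\mathcal K_n}X\text{ is contractible in }\mathcal E,\text{ hence acyclic in }R\text{-Mod}.\tag{3.1}$$

### 3.2. The coring

Let $P$ be a projective left module. By (3.1), the complex
$$\operatorname{Hom}_R(\mathcal K_n\otimes P,X)=\operatorname{Hom}_R(P,H_{\mathcal K_n}X)$$
is exact for all $X$. So the bounded complex $\mathcal K_n\otimes P$ is contractible. Consequently $\iota_n\otimes P$ is a kernel of the next differential, and $B\otimes\iota_n\otimes P$ is a split monomorphism of left modules for every bimodule $B$.

Define $e_n:C_n\to A_1^{\otimes n}$ by $e_0=\mathrm{id}$ and $e_n=(1\otimes e_{n-1})\iota_n$. Every map $B\otimes e_{n_1}\otimes\cdots\otimes e_{n_r}$ is a composite of monomorphisms of the kind just described. Also $(\mu\otimes1)e_n=0$ for $n\ge2$, where $\mu$ multiplies the first two factors.

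We claim that there are bimodule maps $\Delta_{p,q}:C_{p+q}\to C_p\otimes C_q$, necessarily unique, with
$$(e_p\otimes e_q)\Delta_{p,q}=e_{p+q}.$$
Take $\Delta_{0,q}=\mathrm{id}$ and $\Delta_{1,q}=\iota_{q+1}$. For $p\ge2$, consider
$$g=(1\otimes\Delta_{p-1,q})\,\iota_{p+q}:\ C_{p+q}\to A_1\otimes C_{p-1}\otimes C_q.$$
Compose $g$ with the differential to $A_2\otimes C_{p-2}\otimes C_q$, and then with the monomorphism $A_2\otimes e_{p-2}\otimes e_q$. The result is $(\mu\otimes1)e_{p+q}=0$. So $g$ factors through the kernel $C_p\otimes C_q$, which defines $\Delta_{p,q}$.

Coassociativity holds after composing with the monomorphism $e_p\otimes e_q\otimes e_r$, and therefore holds. Thus $C$ is a graded coring. The product on $A^!$ is the composite $C_l^*\otimes C_m^*\to(C_m\otimes C_l)^*\to C_{l+m}^*$.

### 3.3. Parts (1) and (4)

Take $\mathcal M=(R\text{-Mod})^{\mathrm{op}}$, with $\mathsf A_n=H_{A_n}$ and $\mathsf C_n=H_{C_n}$. The structure maps of $A$ and $C$ make this a pair. Since $\mathsf C_l\mathsf A_m=H_{A_m\otimes C_l}$, we have $K'_n(X)=H_{\mathcal K_n}X$. By (3.1), the pair is Koszul.

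An $\mathsf A$-module is a family of maps $M_{w+m}\to H_{A_m}M_w$ in $R\text{-Mod}$. By adjunction this is a graded $A$-module with internal degree $j=-w$. A $\mathsf C$-comodule is a contramodule with $j=w$. Passing to the opposite category negates cohomological degrees, so the coordinates of §2.1 become (1.1). Theorem 2.2 now gives part (1).

Coproducts in $\mathcal M$ are products of $R$-modules, and every $H_B$ preserves them. So Theorem 2.3 gives part (4). Explicitly, contramodules are here algebras over the monad $N\mapsto(\prod_lH_{C_l}N_{j-l})_j$. The *reduced contraderived category* is their homotopy category modulo the smallest class that contains the acyclic complexes of trivial contramodules and is stable under homotopy equivalence, countable products and two-out-of-three.

### 3.4. Part (2)

Dualisability passes to tensor products. It also passes to left-module retracts, because $\theta$, as a morphism of $\mathcal E$, is natural in the left module $B$. Now $C_n$ and $A_n$ are left-module retracts of $A_1\otimes C_{n-1}$ and $A_{n-1}\otimes A_1$. So they are all dualisable when $A_1$ is. In that case $\theta$ identifies contramodules, as defined in §1.1, with graded $A^!$-modules.

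It remains to identify $A^!$. Let $Q=C_2=\ker(A_1\otimes A_1\to A_2)$ and $Q^\perp=\ker(A_1^*\otimes A_1^*\to Q^*)$. By (3.1) with $X=R$, we have $Q^\perp=A_2^*$ and
$$A^!_n=\operatorname{coker}\big(A^!_{n-2}\otimes Q^\perp\to A^!_{n-1}\otimes A_1^*\big)\qquad(n\ge2).$$
Since $\otimes$ preserves cokernels, the components of $T_R(A_1^*)/(Q^\perp)$ satisfy the same recursion. The natural monoid map from it to $A^!$ is therefore invertible.

### 3.5. Part (3)

By part (1), the hypothesis says that the forgetful functor $D_\Phi(C\text{-contra})\to D_\Phi(A^!)$ is an equivalence.

Let $X$ be a projective $R$-module. Consider the free module $A^!\otimes X$ and the free contramodule $H_CX=(H_{C_n}X)_n$. In the respective homotopy categories, each corepresents $N\mapsto H^0\operatorname{Hom}_R(X,N_0)$. This functor vanishes on acyclic complexes, so the same holds in $D_\Phi$.

It follows that $\theta:A^!\otimes X\to H_CX$ induces a bijection on morphisms into every object in the image of the forgetful functor. Up to isomorphism, these are all the objects of $D_\Phi(A^!)$. By Yoneda's lemma, $\theta$ is a quasi-isomorphism of one-term complexes, hence an isomorphism.

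In particular $A_1^*\otimes X\to H_{A_1}X$ is invertible for projective $X$. Every $R$-module has a strict projective presentation, since $\mathcal E$ has enough projectives. Both functors preserve the cokernel of such a presentation, the second by (P). So $A_1$ is dualisable. ∎

## 4. Proof of Theorem B

We use only that $\mathcal E$ has countable sums and products and a class $\mathcal P$ of projective objects with the following properties.

* **(S1)** The functors $\operatorname{Hom}(P,-)$, for $P\in\mathcal P$, preserve countable sums and jointly detect strict epimorphisms.
* **(S2)** Given countably many nonzero objects, some $P\in\mathcal P$ has a nonzero map to each.

In $\mathbf{Ab}$, take $\mathcal P=\{\mathbb Z\}$. In $\mathbf{CBorn}$ and $\mathbf{IndBan}$, take the spaces $\ell^1(I)$. Property (S1) is standard [PS], and (S2) follows by taking a disjoint union of index sets.

A complex is *exact at $x$* if the incoming differential at $x$ is a strict epimorphism onto the kernel of the outgoing one. This is the vanishing of its left-heart cohomology at $x$. Equivalently, it is exact at $x$ after applying each $\operatorname{Hom}(P,-)$ with $P\in\mathcal P$. Exactness at $x$ is preserved by countable sums, countable products, and the functors $\mathsf A_m=H_{A_m}$ and $\mathsf C_l=H_{C_l}$. By dualisability, these functors commute with both sums and products.

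**Lemma 4.1.** *Let $T$ have differential $d_0+d_1$, where $d_0$ preserves $p$. Suppose that either $T=\bigoplus_{p\ge0}T^p$ and $d_1$ lowers $p$ by one, or $T=\prod_{p\ge0}T^p$ and $d_1$ raises $p$ by one. If every $(T^p,d_0)$ is exact at $x$, then so is $T$.*

*Proof.* Apply $\operatorname{Hom}(P,-)$ to reduce to abelian groups. In a sum, the top component of a cycle is a $d_0$-cycle, so it can be removed by subtracting a boundary. This process terminates. In a product, remove the lowest component repeatedly. The correcting elements have increasing index $p$, so together they define an element of the product. ∎

### 4.1. Functors on the full derived categories

We now read §2.2 in $R\text{-Mod}$, so all its arrows are reversed. The map $t$ raises $l$, and the map $s$ lowers $m$. On the composites, the effect on $(m,l)$ becomes:

| Terms | $s$ | $t$ |
|---|---|---|
| $\mathsf A_m\mathsf C_lM$ | $(m-1,l+1)$ | $(m,l+1)$ |
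| $\mathsf C_l\mathsf A_mN$ | $(m-1,l)$ | $(m-1,l+1)$ |

For arbitrary complexes of $A$-modules or $A^!$-modules, we may totalise with either sums or products. This gives four triangle functors $F^\oplus,F^\Pi,G^\oplus,G^\Pi$ on homotopy categories.

By Lemma 4.1, $F^\Pi M$ is exact at $x$ if $M$ is exact at $x-(0,l)$ for all $l\ge0$. Likewise, $G^\oplus N$ is exact at $x$ if $N$ is exact at $x-(m,0)$ for all $m\ge0$. So we obtain functors
$$F^\Pi:D(A)\to D(A^!),\qquad G^\oplus:D(A^!)\to D(A),$$
and they preserve $D^U$ for every region $U$.

By (2.1), there are natural maps of complexes of modules
$$G^\oplus F^\Pi M\xrightarrow{\ a\ }G^\Pi F^\Pi M\xleftarrow{\ \varepsilon\ }M,\qquad F^\Pi G^\oplus N\xleftarrow{\ b\ }F^\oplus G^\oplus N\xrightarrow{\ \eta\ }N,$$
where $a$ and $b$ are the canonical maps from sums to products.

The maps $\varepsilon$ and $\eta$ are always quasi-isomorphisms. Indeed, $\varepsilon$ is a section of the projection to $T_0(M)$. The kernel of that projection is $\prod_{n\ge1}T_n(M)$, on which $t$ raises $n$. Similarly, $\eta$ is a retraction of the inclusion of $T'_0(N)$. The cokernel of that inclusion is $\bigoplus_{n\ge1}T'_n(N)$, on which $s$ lowers $n$. Both complexes are acyclic by (2.2) and Lemma 4.1.

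### 4.2. (1) implies (2)

It suffices to show that $a$ and $b$ are quasi-isomorphisms when $M$ and $N$ lie in $D^U$.

**The map $a$.** If $A_m=0$ for $m\gg0$, then $a$ is an isomorphism. Otherwise $U$ contains no row. For each $k$, the terms with $m<k$ form a subcomplex common to the source and target of $a$. The two quotients are
$$\bigoplus_{m\ge k}\mathsf A_mF^\Pi M\qquad\text{and}\qquad\prod_{l\ge0}\ \prod_{m\ge k}\mathsf A_m\mathsf C_lM.$$

Suppose that $x-(k,0)\notin U$. Then $x-(m,l)\notin U$ for all $m\ge k$ and $l\ge0$. The first quotient is exact at $x$ by Lemma 4.1 with $p=m$, because $F^\Pi M\in D^U$. The second is exact at $x$ by Lemma 4.1 with $p=l$, because both $s$ and $t$ raise $l$, so that $d_0=\pm\partial$.

Since $U$ contains no row, for large $k$ this applies to any prescribed finite set of points $x$. The long exact cohomology sequences, after applying $\operatorname{Hom}(P,-)$, show that $a$ is a quasi-isomorphism.

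**The map $b$.** If $C_l=0$ for $l\gg0$, then $b$ is an isomorphism. Otherwise $U$ contains no column. The terms with $l<k$ form a quotient complex common to the target and source of $b$. The two kernels are
$$\prod_{l\ge k}\mathsf C_lG^\oplus N\qquad\text{and}\qquad\bigoplus_{m\ge0}\ \bigoplus_{l\ge k}\mathsf C_l\mathsf A_mN.$$

Suppose that $x-(0,k)\notin U$. The first kernel is exact at $x$ by Lemma 4.1 with $p=l$, because $G^\oplus N\in D^U$. The second is exact at $x$ by Lemma 4.1 with $p=m$, because both $s$ and $t$ lower $m$. As before, $b$ is a quasi-isomorphism.

### 4.3. (2) implies (3)

By construction, $F^\Pi R(x)=A^!(x)$ and $G^\oplus R(x)=A^\vee(x)$. So the equivalence in (2) satisfies (1.2).

### 4.4. (3) implies (1)

By (S1) and (S2), for any sequence of objects $Y_n$ of $\mathcal E$,
$$\bigoplus_nY_n\to\prod_nY_n\ \text{ is invertible only if }Y_n=0\text{ for }n\gg0.\tag{4.1}$$

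Countable sums and products of acyclic complexes are acyclic. So countable sums and products in $D(A)$ and $D(A^!)$ are computed termwise [BN, §1], and they preserve $D^U$. For a sequence in $D^U$, they are also its sum and product in any full subcategory containing $D^U$. An equivalence as in (3) preserves sums, products and the canonical map between them.

Suppose that $U$ contains the column through $x$, and put $x_n=x-(0,n)$. The complexes of $A$-modules $R(x_n)$ sit at distinct points, so the map from their sum to their product is invertible. By (1.2), the map
$$\bigoplus_nA^!(x_n)\to\prod_nA^!(x_n)$$
is then a quasi-isomorphism. Both sides lie in a single cohomological degree, so it is an isomorphism. Its component at $x$ is $\bigoplus_nC_n^*\to\prod_nC_n^*$. By (4.1), $C_n^*=0$ for $n\gg0$.

Suppose that $U$ contains the row through $x$, and put $x_n=x-(n,0)$. Apply the same argument to the inverse equivalence and the $A^!$-modules $R(x_n)$. It shows that $\bigoplus_nA^\vee(x_n)\to\prod_nA^\vee(x_n)$ is invertible. The component at $x$ is $\bigoplus_nA_n^*\to\prod_nA_n^*$, so $A_n^*=0$ for $n\gg0$.

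Finally, if $B$ is dualisable and $B^*=0$, then $H_B=0$, and hence $B=0$. Thus $U$ is admissible. ∎

## 5. Analytic applications

The pre-Koszul condition [Sa, Def. 5.4] includes the following requirement. If $M$ lives in degrees $\ge i$ and $\operatorname{Hom}(M,R\langle n\rangle)=0$ for all $n\ne i$, then $M$ is generated in degree $i$.

**Proposition 5.1.** *In $\mathbf{CBorn}$ or $\mathbf{IndBan}$, no graded monoid whose degree-zero part $R$ is a nonzero Banach algebra is pre-Koszul.*

*Proof.* We use the classical fact that the space of measurable functions has no nonzero bounded functionals. Let $X=\varinjlim_\rho L^1([0,1],\rho\,dt)$, where $\rho$ runs over the measurable functions $[0,1]\to(0,1]$. The system is filtered, with injective transition maps as $\rho$ decreases. So $X$ is a nonzero object of either category.

A morphism $X\to\mathbb C$ is given on each $L^1(\rho\,dt)$ by integration against a function $g_\rho$ with $|g_\rho|\le c_\rho\,\rho$ almost everywhere. Restricting to $L^1(dt)$ shows that $g_\rho=g$ is independent of $\rho$. If $g\ne0$, there are $\epsilon>0$ and disjoint sets $Z_1,Z_2,\dots$ of positive measure on which $|g|\ge\epsilon$. Taking $\rho=1/n$ on $Z_n$ gives a contradiction. So $\operatorname{Hom}(X,\mathbb C)=0$, and $\operatorname{Hom}(X,R)=0$ by Hahn–Banach.

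Let $M_0=R$ and $M_1=R\,\hat\otimes_{\mathbb C}X$, with $A_{>0}$ acting by zero. Then $\operatorname{Hom}(M,R\langle n\rangle)=0$ for $n\ne0$. But $M_1$ has $X$ as a retract, so it is nonzero, and $M$ is not generated in degree $0$. ∎

In contrast, Theorems A and B apply to $R\,\hat\otimes_{\mathbb C}B$ for every Banach algebra $R$ and every connected Koszul $\mathbb C$-algebra $B$ with finite-dimensional components. Theorem A also allows infinite-dimensional spaces of generators.

**Example 5.2.** In $\mathbf{CBorn}$ and $\mathbf{IndBan}$, projectives are closed under tensor products, because $\ell^1(I)\hat\otimes\ell^1(J)=\ell^1(I\times J)$. So $\underline{\mathrm{Hom}}(P,-)$ is exact for projective $P$. Every projective $R$-module is a retract of some $R\,\hat\otimes_{\mathbb C}P$. Hence (P) holds whenever the $A_n$ are projective over $R$.

Take $V=\ell^1$ and $A_n=\mathrm{Sym}^nV$, with completed tensor powers. The Koszul complex $\mathrm{Sym}\,V\hat\otimes\Lambda^\bullet V$ is contractible in each degree $n>0$, since the usual homotopy formula is an identity in $\mathbb Q[\Sigma_n]$. Thus (L) and (P) hold, with $C_n=\Lambda^nV$, and parts (1) and (4) of Theorem A apply. The identity of $\ell^1$ is not nuclear, so $V$ is not dualisable. By part (3), the corresponding functor to $A^!$-modules is not an equivalence.

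For nuclear generators, we recover a duality between categories of modules by working in Fréchet spaces.

**Corollary 5.3.** *Let $A$ be a graded algebra and $C$ a graded coalgebra in nuclear Fréchet spaces, with $A_0=C_0=\mathbb C$ and $A_1=C_1$. Suppose that for each $n\ge1$ the sequence*
$$0\to C_n\to A_1\hat\otimes C_{n-1}\to\cdots\to A_n\to0$$
*is an exact complex of vector spaces. Let $A^!$ be the dual algebra, with the strong dual $C_l'$ in degree $-l$. Then for every support system $\Phi$, in the coordinates of §2.1,*
$$D_\Phi(\text{graded Fréchet }A\text{-modules})\simeq D_\Phi(\text{graded Fréchet }A^!\text{-modules}),$$
*where each $C_l'$ acts by separately continuous maps. This applies to $A=\mathrm{Sym}\,V$ and $C=\Lambda V$ for every nuclear Fréchet space $V$.*

*Proof.* Fréchet spaces, with the short sequences that are exact as vector spaces, form an idempotent complete exact category. We use two theorems of Grothendieck; see [EP, App. 1] and [Tr, Ch. 50].

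* The functor $-\hat\otimes X$ preserves a short exact sequence of Fréchet spaces if either the Fréchet space $X$ or the terms of the sequence are nuclear.
* For $E$ nuclear Fréchet and $Y$ Fréchet, $E\hat\otimes Y\cong L(E',Y)$.

By the first, the functors $A_n\hat\otimes-$ and $C_n\hat\otimes-$ form a Koszul pair. By the second and the closed graph theorem, continuous maps $N_w\to C_l\hat\otimes N_{w-l}$ correspond to separately continuous bilinear maps $C_l'\times N_w\to N_{w-l}$.

Coassociativity can be tested against functionals $\psi\otimes\varphi$. It is therefore equivalent to associativity for the product $\varphi\psi=(\psi\otimes\varphi)\Delta$. So comodules are exactly the stated $A^!$-modules, and Theorem 2.2 applies. ∎

## References

* **[BGS]** A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996), 473–527.
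* **[BHL]** A. Bouhada, M. Huang, S. Liu, *Koszul duality for non-graded derived categories*, arXiv:1908.06153.
* **[BHLL]** A. Bouhada, M. Huang, Z. Lin, S. Liu, *A representation theoretic perspective of Koszul theory*, arXiv:2411.15449.
* **[BN]** M. Bökstedt, A. Neeman, *Homotopy limits in triangulated categories*, Compositio Math. 86 (1993), 209–234.
* **[Bo]** A. M. Bouhada, *A non-graded Koszul duality and its applications*, arXiv:2604.16805.
* **[Bü]** T. Bühler, *Exact categories*, Expo. Math. 28 (2010), 1–69.
* **[EP]** J. Eschmeier, M. Putinar, *Spectral Decompositions and Analytic Sheaves*, Oxford University Press, 1996.
* **[Fl]** G. Fløystad, *Koszul duality and equivalences of categories*, Trans. Amer. Math. Soc. 358 (2006); arXiv:math/0012264.
* **[He]** G. Heuts, *Koszul duality and a conjecture of Francis–Gaitsgory*, preprint, 2024.
* **[Hi]** I. Hisamichi, *Koszul duality for symmetric algebras and derived loop spaces*, arXiv:2609.18115.
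* **[JLS]** P. Jara Martínez, J. López Peña, D. Ştefan, *Koszul pairs and applications*, arXiv:1011.4243.
* **[Ke]** J. Kelly, *Koszul duality in exact categories*, arXiv:1905.10102.
* **[MOS]** V. Mazorchuk, S. Ovsienko, C. Stroppel, *Quadratic duals, Koszul dual functors, and applications*, Trans. Amer. Math. Soc. 361 (2009), 1129–1172.
* **[MR]** I. Mirković, S. Riche, *Linear Koszul duality II: coherent sheaves on perfect sheaves*, J. London Math. Soc. 93 (2016).
* **[P1]** L. Positselski, *Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence*, Mem. Amer. Math. Soc. 212 (2011); arXiv:0905.2621.
* **[P2]** L. Positselski, *Relative nonhomogeneous Koszul duality*, arXiv:1911.07402.
* **[PS]** F. Prosmans, J.-P. Schneiders, *A homological study of bornological spaces*, preprint, Université Paris 13, 2000.
* **[Sa]** R. Savage, *Koszul monoids in quasi-abelian categories*, Appl. Categ. Structures 31 (2023); arXiv:2203.08789.
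* **[Sch]** J.-P. Schneiders, *Quasi-abelian categories and sheaves*, Mém. Soc. Math. Fr. 76 (1999).
* **[Tr]** F. Trèves, *Topological Vector Spaces, Distributions and Kernels*, Academic Press, 1967.
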